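\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{\bf The optimal range of Kruskal-type uniqueness criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kruskal's theorem certifies that a tensor decomposition is unique by testing each factor matrix separately, with no assumption on how the matrices are related. For tensors of order $m$ and side $d$ it reaches about $md/2$ terms, as does its generalization by Lovitz and Petrov. We determine how far a criterion of this form can go: the answer is $\Theta(d^{m-2})$ terms, and $2d-O(1)$ terms when $m=3$. Our criterion replaces ranks by transcendence degrees, and holds over every field. It follows from a ``matching theorem'' that remains valid up to a constant fraction of the generic rank: if each factor matrix is generic on its own, then any other decomposition with no more terms agrees with the given one modulo small subspaces, apart from a few terms. In this whole range, a weak form of Condition~U of Domanov and De Lathauwer then implies uniqueness. As an application, a stationary hidden Markov model with $d$ symbols, at most $cd^2$ states, generic emissions and any invertible transition matrix is identified by four consecutive observations.
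\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $m\geq 3$ and $d\geq 1$ and a field $\F$, and write $[n]=\{1,\dots,n\}$. We call the $m$ factors of $(\F^d)^{\otimes m}$ \textit{subsystems}. A \textit{product tensor} is a non-zero tensor $z_1\otimes\dots\otimes z_m$, and $\rank(v)$ is the least number of product tensors with sum $v$. We study decompositions
\begin{equation}\label{dec}
v=\sum_{a\in[n]}\alpha_a x_a,\qquad x_a=x_{a,1}\otimes\dots\otimes x_{a,m},\qquad \alpha_a\in\F^\times .
\end{equation}
The $j$-th \textit{factor matrix} $X_j$ is the $d\times n$ matrix with columns $x_{a,j}$, and $X_j^S$ is its submatrix with columns in $S\subseteq[n]$. We say that \eqref{dec} is \textit{unique} if every expression of $v$ as a sum of $r\leq n$ product tensors consists of the same terms $\alpha_ax_a$, up to order. In that case $\rank(v)=n$.

\subsection{Kruskal's theorem, and how far it can go}

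The \textit{k-rank} of a matrix is the largest $k$ such that any $k$ columns are linearly independent.

\begin{theorem}[Kruskal's theorem \cite{Kru,SB}]
Let $k_j$ be the k-rank of $X_j$. If $2n\leq\sum_{j}(k_j-1)+1$, then \eqref{dec} is unique.
\end{theorem}

Lovitz and Petrov \cite{LP} weakened the hypothesis to
\begin{equation}\label{LP}
2|S|\leq \sum_{j\in[m]}(\rank X_j^S-1)+1\qquad\text{for all $S\subseteq[n]$ with $|S|\geq2$.}
\end{equation}
Both criteria look at one factor matrix at a time. They therefore apply when the factor matrices are equal, or are built from shared parameters, as happens in many models. Both stop at $n\approx md/2$, and Derksen \cite{Der} showed that k-ranks cannot certify more. On the other hand, when the factor matrices are \textit{jointly} generic, uniqueness persists up to the order $d^{m-1}$ of the generic rank \cite{CO,BCO,CM}. Those results say nothing about dependent factor matrices, which form a proper subvariety.

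How much of this gap is the price of testing the matrices separately, and how much is the price of testing them only through ranks? To answer this, we measure the submatrices $X_j^S$ differently.

\begin{definition}
Let $k$ be a subfield of $\F$, and let $h_j^S$ be the transcendence degree over $k$ of the entries of $X_j^S$. We call the factor matrices \textit{separately $\delta$-generic} (over $k$) if
\begin{equation}\label{generic}
h_j^S\geq(1-\delta)\,d\,|S|\qquad\text{for all $j\in[m]$ and $S\subseteq[n]$.}
\end{equation}
\end{definition}

This holds, for example, if each $X_j$ has algebraically independent entries. It places no restriction on the algebraic relations between different $X_j$, or on the coefficients $\alpha_a$.

\begin{theorem}[Uniqueness criterion]\label{unique}
For every $m\geq3$ there are $c,\delta>0$ such that the following holds over every field. If the factor matrices are separately $\delta$-generic and $n\leq c\,d^{m-2}$, then \eqref{dec} is unique.
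\end{theorem}

Transcendental entries can be traded for an open condition, which gives a statement of the same shape as Kruskal's.

\begin{cor}\label{open}
If $n\leq c\,d^{m-2}$, there is a non-zero polynomial $\Delta$ over the prime field, in the entries of one $d\times n$ matrix, such that \eqref{dec} is unique whenever $\Delta(X_j)\neq0$ for all $j\in[m]$.
\end{cor}

The exponent $m-2$ is optimal: in Section~\ref{sharp} we show that both statements fail for $n\geq2d^{m-2}$. For $m=3$ we find the threshold up to an additive constant. It is $2d-O(1)$ (Corollary~\ref{three}), compared with $3d/2-1$ in Kruskal's theorem.

\subsection{A matching theorem for product tensors}

Beyond $d^{m-2}$ terms uniqueness can fail, but only in a restricted way. This is our main result.

\begin{theorem}[Matching theorem]\label{main}
For every $m\geq3$ there are $c,\delta,C>0$ such that the following holds over every field. Suppose that the factor matrices are separately $\delta$-generic, that $n\leq c\,d^{m-1}$, and that $v=\sum_{b\in[r]}y_b$ is a sum of $r\leq n$ product tensors. Then there are subspaces $\U_1,\dots,\U_m\subseteq\F^d$ of dimension at most $Cn/d^{m-2}$, and at least $n-Cn/d^{m-2}$ disjoint pairs $(a,b)\in[n]\times[r]$, such that for each pair
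\[
\alpha_ax_a\ \text{ and }\ y_b\ \text{ have the same image in }\ \bigotimes_{j\in[m]}\F^d/\U_j .
\]
In particular, $\rank(v)\geq n-Cn/d^{m-2}$.
\end{theorem}

If $Cn<d^{m-2}$, then the subspaces vanish and every term is matched. So Theorem~\ref{unique} is a special case. The bound on the rank is optimal up to the value of $C$ (Proposition~\ref{example}).

Here is an outline of the proof. We keep only a small fraction of the rows of each factor matrix, in generic coordinates. These truncated matrices have too few entries to reveal much about one another, so they are close to jointly generic. A parameter count shows that the entrywise products of their rows span a space of dimension about $n$, although the two decompositions may have $2n$ terms in total. A tangent space argument then produces a linear code that barely grows when multiplied by a second code. Pl\"unnecke's inequality extends this to powers of the second code, which are large. At that point the splitting theorem of Lovitz and Petrov breaks most of the terms into pairs. Iterating this approximate statement gives the theorem.

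\subsection{Further applications of the matching theorem}

The subspaces $\U_j$ are forced to be harmless by a condition on $m-1$ subsystems at a time. Write $x_{a,\hat j}=\bigotimes_{l\neq j}x_{a,l}$, and let $\omega(\beta)$ be the number of non-zero entries of a vector $\beta$.

\begin{theorem}[Uniqueness up to the order of the generic rank]\label{condU}
For every $m\geq3$ there are $c,\delta,C>0$ such that the following holds over every infinite field. Suppose that the factor matrices are separately $\delta$-generic, that $n\leq c\,d^{m-1}$, and that
\begin{equation}\label{U}
\rank\Big[\sum_{a\in[n]}\beta_ax_{a,\hat j}\Big]\geq\min\{\omega(\beta),\,Cn/d\}\qquad\text{for all $j\in[m]$ and $\beta\in\F^n$.}
\end{equation}
Then \eqref{dec} is unique.
\end{theorem}

For $m=3$, inequality \eqref{U} is Condition~U of Domanov and De Lathauwer \cite{DD}, with $Cn/d$ in place of their $n-d+2$. Their version can hold only when $n\leq2d-2$, whereas ours allows $n$ to be quadratic in $d$. The same inequality with $2$ in place of $Cn/d$ is necessary for uniqueness \cite{DD}. In Section~\ref{apps} we verify \eqref{U} when all three factor matrices are linear images of a single generic matrix, and deduce the result on hidden Markov models stated in the abstract.

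\section{Mathematical preliminaries}

Let $\K$ be an algebraically closed field containing $k$. For finite tuples $u,w$ in $\K$, let $H(u\mid w)$ be the transcendence degree of $k(u,w)$ over $k(w)$, and let $H(u)$ be that of $k(u)$ over $k$. We also allow a subfield in place of $w$. This quantity behaves like entropy:
\begin{gather*}
H(u,u'\mid w)=H(u\mid w)+H(u'\mid w,u),\\
H(u\mid w)-H(w')\leq H(u\mid w,w')\leq H(u\mid w).
\end{gather*}
We call the first identity the \textit{chain rule}. A subspace is \textit{defined over} a field $E$ if it has a basis with entries in $E$. If a vector $u$ lies in such a subspace of dimension $e$, then the coordinates of $u$ span an $E$-vector space of dimension at most $e$, and $H(u\mid E)\leq e$.

A \textit{code} on a finite set $Z$ is a subspace $P\subseteq\K^Z$. We write $P|_S$ for its projection to $\K^S$, and also regard $\K^S$ as the vectors supported on $S$. The product $PQ$ of two codes is the span of the entrywise products of their elements, and $Q^e$ is the $e$-fold product. A \textit{unit} is a vector with no zero entry.

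A multiset of non-zero vectors is \textit{connected} if it cannot be partitioned into two non-empty parts whose spans intersect trivially. Every multiset is partitioned by its maximal connected subsets, called \textit{components}, and its span is the direct sum of their spans. We use the case of two subsystems of the splitting theorem. It is closely related to Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ}.

\begin{theorem}[Splitting theorem \cite{LP}]\label{split}
If a multiset of non-zero tensors $\{u_a\otimes w_a\}$ is connected, then
\[
\dim\operatorname{span}\{u_a\otimes w_a\}\geq\dim\operatorname{span}\{u_a\}+\dim\operatorname{span}\{w_a\}-1 .
\]
\end{theorem}

We also need a form of Pl\"unnecke's inequality. The argument is Petridis's \cite{Pet}. For linear versions of such estimates, see \cite{Lec,BeL}.

\begin{lemma}\label{plun}
Let $L,R\subseteq\K^Z$ be codes such that $R$ contains the all-ones vector, and let $t=\dim LR-\dim L$. Then there is a code $P\subseteq L$ with $\dim P\geq\dim L-t$ and $\dim PR^e\leq\dim P+2^{e+1}t$ for all $e\geq1$.
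\end{lemma}

\begin{proof}
Choose $P\subseteq L$ to minimize $\dim PR-2\dim P$, and put $q_e=\dim PR^e$ and $q_0=\dim P$. Comparing with $L$ and using $q_1\geq q_0$ gives $q_0\geq\dim L-t$. Hence $q_1-q_0\leq2t$. Minimality also gives
\[
\dim PR-\dim P'R\leq2(\dim P-\dim P')\qquad\text{for all }P'\subseteq P .
\]
Since $\K$ is infinite, $R^e$ has a basis of units $u_1,u_2,\dots$ with $u_1$ the all-ones vector. Let $Q_i$ be the span of the first $i$ of them, and for $i\geq2$ let $P_i=\{\xi\in P:\xi u_i\in PQ_{i-1}\}$. Then $\dim PQ_i-\dim PQ_{i-1}=\dim P-\dim P_i$. Since $P_iRu_i\subseteq PRQ_{i-1}$,
\[
\dim PRQ_i-\dim PRQ_{i-1}\leq\dim PR-\dim P_iR\leq2(\dim P-\dim P_i).
\]
Summing over $i$ gives $q_{e+1}-q_1\leq2(q_e-q_0)$. By induction, $q_e-q_0\leq(2^e-1)(q_1-q_0)$.
\end{proof}

\section{Proving an approximate matching theorem}

In this section we match nine tenths of the terms. The vectors $x_{a,j}$ are now allowed to be zero.

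\begin{theorem}[Approximate matching]\label{approx}
For every $m\geq3$ there are $c_0,\delta_0,C_0>0$ with the following property. Let $Z=S\sqcup T$ and $s=|S|$, where $1\leq s\leq c_0d^{m-1}$ and $|T|\leq s$. Let $X_1,\dots,X_m$ be matrices over $\F$ with columns $x_{a,j}\in\F^d$, $a\in Z$. Suppose that
\[
\sum_{a\in Z}x_{a,1}\otimes\dots\otimes x_{a,m}=0\qquad\text{and}\qquad H(X_j^S)\geq(1-\delta_0)ds\quad\text{for all }j .
\]
Then there are subspaces $\U_j\subseteq\F^d$ of dimension at most $C_0s/d^{m-2}$, and at least $0.9s$ disjoint pairs $(a,b)\in S\times T$ for which $x_a$ and $x_b$ have non-zero, proportional images in $\bigotimes_j\F^d/\U_j$.
\end{theorem}

\begin{proof}
Let $\theta>0$ be small in terms of $m$, and put $\delta_0=\theta$ and $p=\lfloor\theta d\rfloor$. The constant $c_0$ is chosen last, small in terms of $m$ and $\theta$. Since $s\geq1$, this also forces $d$ to be large. Constants implicit in $O(\cdot)$ depend only on $m$. We say that a quantity is \textit{small} if it is $O(\theta s)$. For codes $P$ and $Q$, we write $P\approx Q$ if $\dim(P+Q)-\dim(P\cap Q)$ is small.

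\medskip\noindent\textit{Generic coordinates.}
Let $g_1,\dots,g_m$ be $d\times d$ matrices, and let $\gamma_1,\dots,\gamma_p$ be linear functionals on a space of dimension $p^{m-2}$, with all entries independent indeterminates over $\F$. Let $\K$ be the algebraic closure of $\F(g,\gamma)$. Replace $k$ by $k(g,\gamma)$ and $X_j$ by $g_jX_j$. The hypotheses are preserved, and we gain two properties.
\begin{enumerate}
\item[(i)] The values of $H$ on sets of entries are invariant under permuting the rows of any one $X_j$. Indeed, permuting the rows of $g_j$ defines a field automorphism that preserves $k$.
\item[(ii)] Truncation to the first $p$ coordinates is injective on the span of any $p$ or fewer columns of $X_j$.
\end{enumerate}
Let $x'_{a,j}\in\K^p$ be the truncation of $x_{a,j}$, and put $x'_{a,J}=\bigotimes_{j\in J}x'_{a,j}$ for $J\subseteq[m]$. Let $B_j$ consist of the first $2p$ rows of $X_j$, on all of $Z$. Let $B_{\hat j}$ collect the $B_l$ with $l\neq j$. It has at most $4mps$ entries, so
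\begin{equation}\label{full}
H(X_j^S\mid B_{\hat j})\geq(1-O(\theta))\,ds .
\end{equation}
By (i) and the chain rule, $H(\text{first $i$ rows of }X_j^S\mid B_{\hat j})$ is a concave function of $i$. Therefore
\begin{equation}\label{trunc}
H\big((x'_{a,j})_{a\in S}\mid B_{\hat j}\big)\geq(1-O(\theta))\,ps .
\end{equation}

\medskip\noindent\textit{Typical indices.}
Order $S$, and let $E$ be a field of transcendence degree $O(\theta ps)$ over $k$. Call $a\in S$ \textit{$E$-typical} if
\[
H\big(x'_{a,j}\mid E,\ B_{\hat j},\ (x'_{b,j})_{b\in S,\,b<a}\big)\geq0.9p\qquad\text{for all }j\in[m].
\]
Each left side is at most $p$. By \eqref{trunc} and the chain rule, the number of indices that are not $E$-typical is small.

Let $E_{a,J}$ be the field generated by $E$, the $B_l$ with $l\notin J$, and the $x'_{b,j}$ with $j\in J$ and $b<a$. If $a$ is $E$-typical, then
\begin{equation}\label{typ}
\text{every subspace defined over $E_{a,J}$ that contains $x'_{a,J}$ has dimension $\geq(0.9p)^{|J|}$.}
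\end{equation}
Indeed, for each $j\in J$ we can choose at least $0.9p$ coordinates of $x'_{a,j}$ that are algebraically independent over $E_{a,J}$ and the other vectors $x'_{a,l}$. The products of one chosen coordinate from each $j$ are then linearly independent over $E_{a,J}$.

\medskip
The theorem follows from the next claim.

\begin{claim}\label{goal}
There are $(1-O(\theta))s$ disjoint pairs $(a,b)\in S\times T$ and subspaces $\U_2,\dots,\U_m$ such that $x_{a,j}\in\K x_{b,j}+\U_j$ for every pair and every $j\geq2$. Each $\U_j$ is spanned by at most $C's/d^{m-2}$ columns of $X_j$, where $C'$ depends only on $m$ and $\theta$.
\end{claim}

We first finish the proof assuming the claim. Apply it a second time with subsystems $1$ and $2$ exchanged, and let $\U_j$ be the sum of the subspaces obtained in subsystem $j$. Its dimension is at most $e=2C's/d^{m-2}$, and $e+1\leq d/2$. It is spanned by columns of $X_j$, so in the original coordinates it is defined over $\F$.

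Let $E$ be generated by the spanning columns. Its transcendence degree is at most $med\leq\theta ds$. If $x_{a,j}$ lies in $\U_j$, or in $\U_j+\K x_{a',j}$ for some $a'<a$ in $S$, then
\[
H\big(x_{a,j}\mid E,(x_{a',j})_{a'<a}\big)\leq e+1\leq d/2 .
\]
By the chain rule, the number of such $a\in S$ is small. So, after discarding a small number of indices from $S$, the vectors $x_{a,j}$ are non-zero modulo $\U_j$ for all $j$, and the $x_{a,3}$ are pairwise non-proportional modulo $\U_3$.

Since $|T|\leq s$, there are $(1-O(\theta))s$ indices $b\in T$ that have a surviving partner in both applications of the claim. Both partners are proportional to $x_{b,3}$ modulo $\U_3$, so they coincide. These pairs agree in every subsystem, and there are at least $0.9s$ of them when $\theta$ is small. This proves the theorem, given Claim~\ref{goal}.

\medskip
We reach Claim~\ref{goal} through four further claims. Let $\W=(\K^p)^{\otimes(m-2)}$ and $w_a=x'_{a,\{3,\dots,m\}}\in\W$. For $f\in\W^*$, write $f(w)=(f(w_a))_{a\in Z}\in\K^Z$. Let $U_i$ be the product of the code $\{f(w):f\in\W^*\}$ with the code spanned by the first $i$ rows of $X_2$. Put $U=U_{2p}$.

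\begin{claim}\label{c1}
We have $U_p\approx U$, and the projections of $U$ to $\K^S$ and to $\K^T$ have small kernels and cokernels. The same then holds for every code $P\approx U$.
\end{claim}

\begin{proof}\renewcommand\qedsymbol{$\triangle$}
The vanishing sum says that every row of $X_1$ is orthogonal to $U$. So the rows of $X_1^S$ lie in $U^\perp|_S$. This space is defined over $k(B_{\hat1})$ and has dimension $s-\dim(U\cap\K^S)$. By \eqref{full}, $\dim(U\cap\K^S)$ is small. Hence $\dim U\leq|T|+O(\theta s)$.

Now take $E=k$ and $J=\{2,\dots,m\}$ in \eqref{typ}. Since $(0.9p)^{m-1}>s$, the vector $x'_{a,J}$ of a typical index is not in the span of the earlier ones. Thus $\dim U_p|_S\geq(1-O(\theta))s$. The assertions follow from these bounds, together with $U_p\subseteq U$ and $|T|\leq s$.
\end{proof}

\begin{claim}\label{c2}
There are a subspace $\N\subseteq\W^*$, defined over $\F(g)$ and of codimension $\eta=O(\theta s/p)$, and a code $L$ of dimension at least $(1-O(\theta))s$, such that the code $R=\{f(w):f\in\N\}$ satisfies $LR\subseteq U$. The set $Z_0$ of coordinates on which $R$ vanishes has small size.
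\end{claim}

\begin{proof}\renewcommand\qedsymbol{$\triangle$}
By Claim~\ref{c1}, some $i$ with $p\leq i<2p$ has $\eta:=\dim U_{i+1}-\dim U_i=O(\theta s/p)$. Let $\rho$ be row $i+1$ of $X_2$. Let $E$ be generated by the first $i$ rows of $X_2$ and by $B_3,\dots,B_m$. By (i), the last $d-i$ rows of $X_2$ have equal transcendence degree over $E$. Hence
\[
H(\rho\mid E)\geq H(X_2\mid E)/d\geq(1-O(\theta))s .
\]

For $\xi\in\K^Z$, define $\Phi_\xi:\W^*\to\K^Z/U_i$ by $\Phi_\xi(f)=\xi f(w)$. This map depends linearly on $\xi$, and $\Phi_\rho$ has rank $\eta$. The scheme cut out by the minors of size $\eta+1$ of $\Phi_\xi$ is defined over $E$ and contains $\rho$. So its dimension at $\rho$ is at least $H(\rho\mid E)$. By the standard description of tangent spaces to determinantal loci, its Zariski tangent space at $\rho$ is
\[
L=\{\xi:\Phi_\xi(\ker\Phi_\rho)\subseteq\operatorname{im}\Phi_\rho\}.
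\]
Thus $\dim L\geq H(\rho\mid E)$. With $\N=\ker\Phi_\rho$ we have $LR\subseteq U_{i+1}\subseteq U$.

For $a\in Z_0$, the vector $w_a$ lies in $\N^\perp$, which has dimension $\eta$. So $\dim U_p|_{Z_0}\leq p\eta$ is small. By the cokernel bounds in Claim~\ref{c1}, both $|Z_0\cap S|$ and $|Z_0\cap T|$ are small.
\end{proof}

\begin{claim}\label{c3}
We have $\dim R^m|_S\geq(1-O(\theta))s$.
\end{claim}

\begin{proof}\renewcommand\qedsymbol{$\triangle$}
Write $w_a=x'_{a,3}\otimes w'_a$, where $w'_a=x'_{a,\{4,\dots,m\}}$ (so $w_a'=1$ if $m=3$). Let
\[
\mathcal K_a=\{u\in\K^p:u\otimes w'_a\in\N^\perp\},
\]
and call $a\in S$ \textit{heavy} if $\dim\mathcal K_a>p/2$. For linearly independent $w'_a$, the subspaces $\mathcal K_a\otimes w'_a$ of $\N^\perp$ form a direct sum. Hence the vectors $w'_a$ of the heavy indices are spanned by at most $2\eta/p$ of them. Fix such a spanning set of indices.

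Choose a complement of $\N$ spanned by $\eta$ coordinate functionals. Regard the $\gamma_i$ as elements of $\W^*$, and let $f_1,\dots,f_p\in\N$ be their projections along this complement. These are independent generic elements of $\N$ over $\F(g)$. Moreover, $f_i$ differs from $\gamma_i$ in at most $\eta$ coordinates, and $\gamma_i$ is defined over $k$.

Let $E$ be generated by the coordinates of the $f_i$ and by the truncated vectors of the spanning heavy indices. Its transcendence degree over $k$ is $O(p\eta)$, so we may speak of $E$-typical indices. No typical index is heavy, for otherwise \eqref{typ} would give
\[
(0.9p)^{m-3}\leq2\eta/p=O(\theta s/p^2),
\]
which is false when $c_0$ is small.

Let $a$ be typical, let $E_a=E_{a,\{3\}}$, and let $z_a=(f_1(w_a),\dots,f_p(w_a))$. Then $z_a$ is the image of $x'_{a,3}$ under the linear map $u\mapsto(f_i(u\otimes w'_a))_{i\in[p]}$. This map is defined over $E_a$. Its kernel is $\mathcal K_a$, because the $f_i$ are generic in $\N$. Hence $H(z_a\mid E_a)\geq0.9p-0.5p=0.4p$.

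It follows that the monomials of degree $m$ in $z_a$ span an $E_a$-vector space of dimension at least $(0.4p)^m/m!>s$. The vectors $z_b$ with $b<a$ have entries in $E_a$. So $z_a^{\otimes m}$ is not in the span of the earlier $z_b^{\otimes m}$. Thus the tensors $z_a^{\otimes m}$ of the typical indices are linearly independent. Their coordinates are values of elements of $R^m$, and the claim follows.
\end{proof}

\begin{claim}\label{c4}
There are $(1-O(\theta))s$ disjoint pairs $(a,b)\in S\times T$, and scalars $\kappa_{ab}$, such that the differences
\[
x'_{a,\{2,\dots,m\}}-\kappa_{ab}\,x'_{b,\{2,\dots,m\}}
\]
span a space $D$ of small dimension.
\end{claim}

\begin{proof}\renewcommand\qedsymbol{$\triangle$}
Replace $L$ by its subcode vanishing on $Z_0$, which lowers its dimension by a small amount. Work on $Z\setminus Z_0$, where $R$ contains a unit $u$. Apply Lemma~\ref{plun} to $uL$ and $u^{-1}R$. Their product lies in $U$, so the quantity $t$ in the lemma is small. With $Q=(u^{-1}R)^m$, we obtain a code $P\subseteq uL\subseteq U$ such that
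\[
P\subseteq PQ\qquad\text{and}\qquad PQ\approx P\approx U .
\]

Let $Z'$ be the set of coordinates on which $P$ does not vanish. By Claim~\ref{c1}, $|S\setminus Z'|$ is small. For $a\in Z'$, let $\pi_a\in P^*$ and $\chi_a\in Q^*$ be evaluation at $a$. Both are non-zero. Let $Z_1,Z_2,\dots$ be the index sets of the components of $\{\pi_a\otimes\chi_a:a\in Z'\}$. Then $PQ=\bigoplus_i(PQ)|_{Z_i}$. Applying Theorem~\ref{split} to each component gives
\[
\sum_i\big(\dim Q|_{Z_i}-1\big)\leq\dim PQ-\sum_i\dim P|_{Z_i}\leq\dim PQ-\dim P=O(\theta s).
\]
By Claim~\ref{c3}, the sum of $\dim Q|_{Z_i}$ over the components that meet $S$ is at least $(1-O(\theta))s$. Hence at least $(1-O(\theta))s$ components meet $S$.

A component contained in $S$ contributes a summand to $PQ\cap\K^S$, whose dimension is small by Claim~\ref{c1}. So $(1-O(\theta))s$ components meet both $S$ and $T$. Since $|S|,|T|\leq s$, all but a small number of these are pairs $\{a,b\}$ with $a\in S$ and $b\in T$.

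A connected pair consists of two proportional vectors. So for each such pair, some functional $\xi\mapsto\xi_a-\kappa_{ab}\xi_b$ vanishes on $PQ$. Since $PQ\approx U_p$, the restrictions of these functionals to $U_p$ span a space of small dimension. By the definition of $U_p$, this is the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{goal}]\renewcommand\qedsymbol{$\triangle$}
Choose a basis of $D$ among the differences in Claim~\ref{c4}. Let $E$ be generated by the truncated vectors and the scalars that occur in this basis. Then $D$ is defined over $E$, which has transcendence degree $O(\theta ps)$. Discard the pairs $(a,b)$ for which $a$ is not $E$-typical.

Fix $j\geq2$ and let $J=\{2,\dots,m\}\setminus\{j\}$. Call a sequence of remaining pairs $(a_1,b_1),\dots,(a_q,b_q)$ \textit{triangular} if, for each $i$, the vector $x_{a_i,j}$ is not in the span of $x_{b_i,j}$ and the vectors $x_{a_l,j},x_{b_l,j}$ with $l<i$.

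Suppose that such a sequence has $2q\leq p$. By (ii), the truncated vectors have the same property. So there are functionals $\varphi_i$ on $\K^p$, defined over $k(B_j)$, that equal $1$ on $x'_{a_i,j}$ and vanish on $x'_{b_i,j}$ and on the vectors of the earlier pairs.

Let $\Lambda_i\subseteq\K^p$ be spanned by the truncated $j$-th vectors of the first $i$ pairs. Let $D_i$ be the intersection of $D$ with the tensor product that has $\Lambda_i$ in subsystem $j$ and $\K^p$ in the others. Contraction with $\varphi_i$ kills $D_{i-1}$. It maps $D_i$ onto a subspace that is defined over $E_{a_i,J}$ and contains $x'_{a_i,J}$. By \eqref{typ}, $\dim D_i-\dim D_{i-1}\geq(0.9p)^{m-2}$. Hence
\[
q\leq q_0:=\frac{\dim D}{(0.9p)^{m-2}}\leq\frac{C's}{2d^{m-2}} .
\]
For small $c_0$ we have $2(q_0+1)\leq p$. Since initial segments of triangular sequences are triangular, every triangular sequence therefore has length at most $q_0$.

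Let $\U_j$ be spanned by the $j$-th vectors of a longest triangular sequence. No pair can be appended to it, so $x_{a,j}\in\K x_{b,j}+\U_j$ for every remaining pair.
\end{proof}

This completes the proof of Theorem~\ref{approx}.
\end{proof}

\section{Using approximate matching to prove the matching theorem}

We apply Theorem~\ref{approx} repeatedly to the unmatched terms. The point is that passing to a small quotient costs little transcendence degree.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\delta=\delta_0/4$ and $C_1=4/\delta_0$. Take $c\leq c_0$ so small that $d\geq C_1$ and $2C_0n/d^{m-2}\leq\delta d$. We maintain subspaces $\U_j$ and a set of disjoint matched pairs, whose terms have equal images in $\bigotimes_j\F^d/\U_j$. Initially the subspaces are zero and no pairs are matched.

Let $e=\max_j\dim\U_j$, let $S\subseteq[n]$ be the set of unmatched indices, and let $s=|S|$. At most $s$ of the $y_b$ are unmatched. We stop if $s=0$ or $s<C_1e$. We will see that $e\leq2C_0n/d^{m-2}\leq\delta d$ throughout.

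Suppose that we have not stopped. A reduced echelon basis of $\U_j$ defines a projection $\Pi_j:\F^d\to\F^d$ with kernel $\U_j$. A vector can be recovered from its projection, the basis, and at most $e$ of its coordinates. Multiply the columns of $\Pi_jX_j^S$ by arbitrary non-zero scalars. The resulting matrix has transcendence degree at least
\[
(1-\delta)ds-ed-es-s\geq(1-\delta_0)ds .
\]
So Theorem~\ref{approx} applies to the projected identity between the unmatched terms. Replace $\U_j$ by the preimage under $\Pi_j$ of the subspace it provides. This increases $e$ by at most $C_0s/d^{m-2}$, and yields at least $0.9s$ pairs whose images are non-zero and proportional.

Declare a pair matched if its two images are equal. For each of the other pairs, the difference of the two images is a non-zero multiple of the image of $x_a$. Let $S'$ be the new set of unmatched indices. In the new quotient, a combination of the $x_a$, $a\in S'$, with non-zero coefficients equals the sum of those $y_b$ that belong to no pair. The number $t$ of these $y_b$ satisfies $t\leq\min\{0.1s,|S'|\}$.

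If the stopping condition fails for $S'$, then Theorem~\ref{approx} applies to this identity as well, and gives $t\geq0.9|S'|$. So either we stop, or $|S'|\leq s/9$. The increments of $e$ therefore form a geometric series, and $e\leq2C_0n/d^{m-2}$ at every stage. When we stop, at most $C_1e$ indices are unmatched. The theorem follows with $C=2C_0C_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{open}]
Let $k$ be the prime field. Consider the tuples $(X_1,\dots,X_m)$, over algebraically closed extensions of $k$, for which \eqref{dec} has a zero term or is not unique for some choice of the $\alpha_a$. By Chevalley's theorem they form a constructible set defined over $k$. Write it as a finite union of irreducible locally closed sets over $k$.

By Theorem~\ref{unique}, at the generic point of each piece some $X_j$ has algebraically dependent entries. This gives a non-zero polynomial in one matrix, which vanishes at $X_j$ on the whole piece. Let $\Delta$ be the product of these polynomials. Finally, uniqueness over the algebraic closure of $\F$ implies uniqueness over $\F$.
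\end{proof}

\section{The bounds in our theorems cannot be improved}\label{sharp}

\begin{prop}\label{example}
Let $q\geq1$ and $n\geq2qd^{m-2}$. Over a suitable extension of any field $k$, there are factor matrices $X_1,\dots,X_m$, each with algebraically independent entries, such that $\rank[\sum_a\alpha_ax_a]\leq n-q$ for all coefficients $\alpha_a$.
\end{prop}

\begin{proof}
Let $\Omega$ be the variety of tuples $(\Lambda,X_2,\dots,X_m)$, where $\Lambda$ is a $q\times n$ matrix with columns $\lambda_a$, that satisfy
\[
\sum_{a\in[n]}\lambda_a\otimes x_{a,2}\otimes\dots\otimes x_{a,m}=0 .
\]
For $j\in\{2,m\}$, let $\Omega_j\subseteq\Omega$ be the open subset on which the $n$ summands, with the factor $x_{a,j}$ omitted, span their ambient space of dimension $N=qd^{m-2}$. The equation is linear in $X_j$. So $\Omega_j$ is a vector bundle over a non-empty open subset of the space of the remaining matrices. In particular it is irreducible.

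The two sets intersect. On $N$ columns, put $x_{a,m}=0$ and let the product of the other factors run through the standard basis. On $N$ further columns, do the same with $x_{a,2}=0$. Put zero in all remaining columns. This point lies in $\Omega_2\cap\Omega_m$.

So $\Omega_2$ and $\Omega_m$ have a common generic point. At this point each of $\Lambda,X_2,\dots,X_m$ has algebraically independent entries. Choose $X_1$ with algebraically independent entries as well. The rows of $\Lambda$ are $q$ independent relations among the $x_{a,\hat1}$. Expressing these tensors in a basis chosen among them, and collecting first factors, gives a decomposition with at most $n-q$ terms.
\end{proof}

Taking $q=\lfloor n/(2d^{m-2})\rfloor$ shows that the rank bound in Theorem~\ref{main} has the right order. Now take $q=1$, and let $k$ be algebraically closed. The matrices above lie in any prescribed non-empty open sets defined over $k$, and by the Nullstellensatz there are such examples with entries in $k$. So no criterion that accepts a non-empty open set of matrices in each subsystem can be valid for $n\geq2d^{m-2}$.

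\section{Uniqueness up to the order of the generic rank}\label{apps}

In this section, constants implicit in $O(\cdot)$ depend only on $m$.

\begin{proof}[Proof of Theorem~\ref{condU}]
Let $v=\sum_{b\in[r]}y_b$ with $r\leq n$, and apply Theorem~\ref{main}. Let $e=\max_j\dim\U_j=O(n/d^{m-2})$. We may assume that $\delta\leq0.1$ and $e\leq0.1d$.

If $x_{a,j}\in\U_j$ for all $a\in S$, then $0.9d|S|\leq h_j^S\leq ed+e|S|$, so $|S|\leq2e$. We may therefore discard the pairs whose common image is zero, and still have only $O(n/d^{m-2})$ unmatched terms. For each remaining pair we can write
\[
\alpha_ax_a=\bigotimes_ju_{a,j},\qquad y_b=\bigotimes_j(u_{a,j}+z_{a,j}),
\]
where $u_{a,j}$ is a non-zero multiple of $x_{a,j}$ and $z_{a,j}\in\U_j$.

Fix $j$, and choose a functional $\varphi$ on $\F^d$ that is non-zero on every non-zero $z_{a,j}$. In the identity between the two decompositions, apply $\varphi$ to subsystem $j$ and reduce each other subsystem $l$ modulo $\U_l$. We find that
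\[
\sum_{a\text{ matched}}\varphi(z_{a,j})\bigotimes_{l\neq j}u_{a,l}
\]
is a sum of $O(n/d^{m-2})$ product tensors and an element of the kernel of the reduction. Every element of that kernel has rank at most $(m-1)ed^{m-3}$. So the displayed tensor has rank $O(n/d)$. If the constant $C$ in \eqref{U} is large enough, then $z_{a,j}\neq0$ for only $O(n/d)$ indices $a$.

This holds for each $j$, so all but $O(n/d)$ of the terms $\alpha_ax_a$ cancel exactly against terms $y_b$. Since $n/d\leq c\,d^{m-2}$, Theorem~\ref{unique} applies to the remaining terms when $c$ is small. They cancel as well.
\end{proof}

\subsection{The threshold for three subsystems}

\begin{cor}\label{three}
There is an absolute constant $C'$ with the following property. If $m=3$, each factor matrix has algebraically independent entries, and $n\leq2d-C'$, then \eqref{dec} is unique. This fails for $n\geq2d$.
\end{cor}

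\begin{proof}
The field is infinite, and any $d$ or fewer columns of $X_j$ are linearly independent. By Sylvester's rank inequality, the left side of \eqref{U} is at least
\[
2\min\{\omega(\beta),d\}-\omega(\beta)\geq\min\{\omega(\beta),2d-n\}.
\]
Take $C'\geq2C$, and also so large that $2d>C'$ implies $2d\leq c\,d^2$. Then Theorem~\ref{condU} applies. The last sentence is Proposition~\ref{example}.
\end{proof}

\subsection{Factor matrices with a common source}

\begin{cor}\label{common}
There is an absolute constant $c>0$ with the following property. Let $n\leq c\,d^2$, and let $M_1,M_2,M_3$ be invertible $n\times n$ matrices over $k$. Let $A$ be a $d\times n$ matrix whose first $d-1$ rows have algebraically independent entries over $k$. Then every decomposition \eqref{dec} with factor matrices $X_j=AM_j$ is unique, and for each $j$ the tensors $x_{a,\hat j}$ are linearly independent.
\end{cor}

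\begin{proof}
For small $c$ the dimension $d$ is large, and $h_j^S\geq(d-1)|S|$ gives \eqref{generic}. Let $\ell=\lfloor(d-1)/8\rfloor$. We show that the left side of \eqref{U} is at least $\min\{\omega(\beta),\ell\}$. This proves both assertions, since $\ell\geq\max\{1,Cn/d\}$ for small $c$.

By symmetry take $j=3$. Let $\omega=\omega(\beta)\geq1$, and scale $\beta$ so that one entry is $1$. Then $H(\beta)\leq\omega-1$. The tensor in \eqref{U} is the matrix $AMA^{\mathsf T}$, where $M=M_1\diag(\beta)M_2^{\mathsf T}$ has rank $\omega$. Let $A_1,A_2$ be disjoint blocks of $4\ell$ rows among the first $d-1$ rows of $A$. Each of $H(A_1\mid\beta)$ and $H(A_2\mid\beta,A_1)$ is at least $4\ell n-(\omega-1)$.

Recall that the $e\times f$ matrices of rank less than $u$ have codimension $(e-u+1)(f-u+1)$. Put $u_1=\min\{\omega,2\ell\}$ and $u_2=\min\{\omega,\ell\}$. If $\rank(A_1M)<u_1$, then $A_1$ lies in a variety over $k(\beta)$ of codimension
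\[
(4\ell-u_1+1)(\omega-u_1+1)\geq\omega ,
\]
which is impossible. So $A_1M$ has $u_1$ independent rows. If $\rank(A_1MA_2^{\mathsf T})<u_2$, then $A_2$ lies in a variety over $k(\beta,A_1)$ of codimension $(u_1-u_2+1)(4\ell-u_2+1)$. This exceeds $3\ell$ if $\omega\leq2\ell$, and exceeds $3\ell^2\geq n$ otherwise. In both cases it is at least $\omega$, which is again impossible. Hence $\rank(AMA^{\mathsf T})\geq u_2$.
\end{proof}

Taking all $M_j$ to be the identity covers sums of general cubes, compared against all decompositions, symmetric or not. Other choices arise in hidden Markov models. A stationary model with $n$ states and $d$ symbols is given by a row-stochastic $n\times n$ transition matrix $P$, a stationary distribution $\pi$, and a column-stochastic $d\times n$ emission matrix $A$.

\begin{cor}\label{hmm}
Let $n\leq c\,d^2$. Fix any invertible transition matrix $P$ and a stationary distribution $\pi$ with positive entries. For almost every emission matrix $A$, the law of four consecutive observations determines $(P,\pi,A)$, up to relabelling the states, among all stationary models with at most $n$ states.
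\end{cor}

\begin{proof}
Let $k$ be generated over $\mathbb Q$ by the entries of $P$ and $\pi$. For almost every $A$, the first $d-1$ rows have algebraically independent entries over $k$. Conditioning on the middle state writes the law of three consecutive observations as $\sum_a\pi_a\,x_{a,1}\otimes x_{a,2}\otimes x_{a,3}$, where
\[
X_1=A\diag(\pi)P\diag(\pi)^{-1},\qquad X_2=A,\qquad X_3=AP^{\mathsf T}.
\]
By Corollary~\ref{common} this decomposition is unique. All columns sum to one, so the law determines $\pi$ and $X_1,X_2,X_3$ up to a common relabelling. The law of four consecutive observations is
\[
\sum_{a,b}\pi_aP_{ab}\,(x_{a,1}\otimes x_{a,2})\otimes(x_{b,2}\otimes x_{b,3}).
\]
Both bracketed families are linearly independent, so $P$ is determined too.
\end{proof}

\section{Comparing our criteria to earlier work}

\paragraph{Criteria for a given decomposition.}
For $m=3$, Gubkin \cite{Gub} answered a question of Lovitz and Petrov by proving that Condition~U at level $n-d+2$, together with a k-rank assumption, implies uniqueness. Koszul flattenings certify generic decompositions with up to $(2-\varepsilon)d$ terms \cite{KMW}. For larger $m$, reshaped forms of Kruskal's theorem reach order $d^{\lfloor(m-1)/2\rfloor}$, using conditions that involve several factor matrices at once \cite{COV}. Recent work adds a polynomial-time algorithm in the range \eqref{LP} \cite{Siv}, and determines the border rank in Kruskal's range \cite{BlL}.

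These results have an advantage over ours: they can be checked on a given numerical decomposition. Condition \eqref{generic} cannot hold for a matrix with entries in $k$, and the polynomial in Corollary~\ref{open} is not explicit. In particular, we obtain no explicit tensors of large rank. Our constants are also small, and we have not optimized them.

What can be checked is a \textit{family} of decompositions. Suppose that the factor matrices are rational functions of shared parameters, in characteristic zero. Then $h_j^S$ is the rank of a block of the Jacobian matrix, and is submodular in $S$. So \eqref{generic} can be tested by submodular minimization at a random point, just as \eqref{LP} can be tested from the ranks.

\paragraph{Generic identifiability.}
The theorems of \cite{CO,BCO,CM} have much better constants than ours, but need the factor matrices to be jointly generic. Proposition~\ref{example} shows that separate genericity is not a substitute: for $m=3$ it already fails at $2d$ terms. Theorems~\ref{main} and~\ref{condU} describe what can go wrong and how to exclude it. Parameter counts by transcendence degree are classical in this subject. The chain rule is used systematically by Li \cite{Li} to prove additivity of rank for generic tensors.

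\paragraph{Hidden Markov models.}
Identifiability from short windows is known when the transition and emission matrices are both generic \cite{AMR,HGKD}. Sharan, Kakade, Liang and Valiant \cite{SKLV} treat transition matrices that are generic with a given support, and hypothesize that full rank should suffice. Corollary~\ref{hmm} confirms this when $n\leq c\,d^2$. Huang, Fu and Sidiropoulos \cite[Appendix~G]{HFS} apply the theorem of \cite{CO} to the three factor matrices above, on the ground that each is generic. By Proposition~\ref{example} this step needs a further argument, and Corollary~\ref{common} supplies one in our range.

\medskip
For $m=3$ the limit of separate criteria is $2d-O(1)$. For larger $m$ we have found only its order.

\begin{question}
For fixed $m\geq4$, what is the asymptotically largest $c$ for which Corollary~\ref{open} holds as $d\to\infty$?
\end{question}

\end{document}
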